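\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\d{\delta}
\def\e{\varepsilon}
\def\L{\Lambda}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\bH{\mathbb H}
\def\bB{\mathbb B}
\def\bl{\mathbf l}
\def\bn{\mathbf n}
\def\co{\mathcal O}
\def\cx{\mathcal X}
\def\cn{\mathcal N}
\def\cp{\mathcal P}
\def\tW{\widetilde W}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title{Cocenters of generic Hecke algebras of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators and defining relations for the twisted cocenter of the generic Hecke algebra of any Coxeter group of finite rank, over the polynomial ring in the parameters. This determines its torsion and all its specializations.
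\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} The Hecke algebra $H$ of a Coxeter system $(W,S)$ is obtained from the group algebra by replacing the relations $s^2=1$ with $T_s^2=a_sT_s+b_s$. The usual choice is $a_s=q-1$ and $b_s=q$. Traces on $H$, and characters in particular, are linear forms on the cocenter $H/[H,H]$.

Suppose first that the $b_s$ are invertible. For finite $W$, Geck and Pfeiffer \cite{GP} found a basis of the cocenter consisting of one element $T_y$ for each conjugacy class, with $y$ of minimal length in the class. The twisted case is in \cite{GKP}, and affine Weyl groups were treated by He and Nie \cite{HN2} and by Ciubotaru and He \cite{CH}. For general $W$ these elements span by a theorem of Marquis \cite{M1}, and Chen \cite[\S 1.2]{Ch} conjectured that the cocenter always has a basis indexed by the conjugacy classes. Recently He and Schremmer \cite[Theorem A]{HS} proved this for equal parameters and for Weyl groups of Kac--Moody groups, that is, when $m_{s,s'}\in\{2,3,4,6,\infty\}$ for $s\ne s'$. Their proof uses orbital integrals on these groups.

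\subsection{} At $q=0$ the answer changes. He \cite[Theorem 5.5]{He} showed that the cocenter of a finite $0$-Hecke algebra has a basis indexed by the cyclic shift classes of minimal length elements, and He and Nie \cite{HN3} extended this to affine Weyl groups. Hence the cocenter over $\ZZ[q]$ is in general not free \cite[\S 5.2]{He}. The example of $S_3$ is given in \cite[\S 1.1]{HS}. We know of no earlier description of the torsion, even for all symmetric groups.

\subsection{} We determine the cocenter for every $W$ of finite rank, with the $a_s$ and $b_s$ indeterminates, none of which is inverted. Theorem \ref{main} allows unequal parameters and a diagram automorphism. In the untwisted case with equal parameters $a,b$, it reads as follows.

\begin{thm*}
The cocenter is the $\ZZ[a,b]$-module generated by the $T_y$, with $y$ of minimal length in its conjugacy class, subject to the defining relations
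$$b^k(T_y-T_{y'})=0.$$
Here $k\ge0$, and $y'$ is obtained from $y$ by successive conjugations by simple reflections without exceeding the length $\ell(y)+2k$.
\end{thm*}

Setting $b=0$ gives the cocenter theorems of \cite{He} and \cite{HN3} for Coxeter groups. Inverting $b$ proves Chen's conjecture, and so removes both hypotheses from the theorem of He and Schremmer. The exponents $k$ are computed from eigenvalues in Theorem \ref{regions}. For example, the cocenter for $S_n$ has a generator $T_\mu$ for each composition $\mu$ of $n$, and exchanging two adjacent parts $p,r$ of $\mu$ gives a relation with $k=\min(p,r)$.

\subsection{} The proof uses no representation theory. We show directly that different ways of reducing $T_y$ to minimal length give the same result. Two reductions determine a path in the Tits cone. A linear flow deforms this path into one along which the Hecke algebra computation can be done exactly, by replacing some of the $T_s$ with $T_s-a_s$.

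Several ingredients have earlier sources. Shortening conjugates by a flow is the idea of He and Nie \cite{HN1,HN2}, which Marquis \cite{M1} adapted to the Davis complex. Sorting roots by the behavior of their orbits goes back to Krammer \cite{Kr}. The signed products of \S\ref{signs} are rescaled images of Dyer's Mikado braids (see \cite{Go}) and are close to the alcove walks of \cite{Gz}.

\subsection{} Section 1 sets up the geometry and section 2 studies the flow. Section 3 contains the computations in the Hecke algebra, and section 4 the main theorem. Section 5 makes the relations explicit. Section 6 treats specializations, torsion, and the center for finite $W$.

\section{Coxeter groups}

\subsection{} Throughout, $(W,S)$ is a Coxeter system with $S$ finite, and $\d$ is an automorphism of $W$ preserving $S$. Put $\tW=W\rtimes\langle\d\rangle$ and $\ell(g\d^i)=\ell(g)$ for $g\in W$. We identify the $\d$-conjugacy classes of $W$ with the $W$-conjugacy classes in the coset $W\d$, and write $cl(W)_\d$ for the set of these. For a class $\co$, let $\co_{\min}$ be its set of elements of minimal length. We call these elements \emph{minimal}, and write $W_{\d,\min}$ for the union of the $\co_{\min}$.

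Fix a map from $S$ onto a set $I$ that takes equal values on simple reflections conjugate in $\tW$. Let $\e_s\in\NN^I$ be the unit vector at the image of $s$. For a reduced expression $y=s_1\cdots s_r\d$, put $\bl(y)=\e_{s_1}+\dots+\e_{s_r}$. Then $\bl(sys)-\bl(y)\in\{0,\pm2\e_s\}$. We order $\NN^I$ componentwise and write $|\bn|$ for the sum of the components of $\bn$.

\subsection{} A \emph{chain} is a sequence $y_0,\dots,y_r$ in $W\d$, together with $s_1,\dots,s_r\in S$ such that $y_i=s_iy_{i-1}s_i$. It is \emph{bounded by $\bn$} if $\bl(y_i)\le\bn$ for all $i$.

The following is a form of the reduction theorem of \cite{GP,GKP,HN2,M1,M2}. It is reproved in Corollary \ref{minimal}.

\begin{thm}\label{reduction}
Let $\co\in cl(W)_\d$. The function $\bl$ takes a single value $\bl(\co)$ on $\co_{\min}$. Each $y\in\co$ is joined to an element of $\co_{\min}$ by a chain bounded by $\bl(y)$.
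\end{thm}

For $k\in\NN^I$ and $y,y'\in\co_{\min}$, we write $y\approx_ky'$ if $y$ and $y'$ are joined by a chain bounded by $\bl(\co)+2k$. Thus $\approx_0$ is the cyclic shift relation $\approx_\d$ of \cite{He}. Any two elements of $\co_{\min}$ satisfy $y\approx_ky'$ for large $k$.

\subsection{} Let $V$ be the geometric representation of $W$, on which $\d$ acts by permuting the simple roots. Let $U\subseteq V^*$ be the interior of the Tits cone. We use the following standard facts (see \cite[Chapter 2]{AB}).

The set $U$ is an open convex cone stable under $\tW$. The \emph{walls} $H_\a=\ker\a$, for $\a$ a root, form a locally finite family in $U$. A point of $U$ on no wall is \emph{regular}. The components of the set of regular points are the \emph{chambers} $gC_0$, $g\in W$. They are permuted simply transitively by $W$, and $\d C_0=C_0$. The chambers whose closures contain a given point of $U$ form a residue $gW_JC_0$ with $W_J$ finite.

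\begin{lem}\label{discrete}
For $x\in U$ and $B>0$, only finitely many roots $\a$ satisfy $|\a(x)|\le B$.
\end{lem}

\begin{proof}
Some ball around $x$, of radius $\eta>0$, meets only finitely many walls. So $|\a(x)|\ge\eta\|\a\|$ for all but finitely many roots. If a bounded set contained infinitely many roots, their reflections would accumulate, and a product of two distinct reflections would be arbitrarily close to $1$. This is impossible, since every nontrivial element of $W$ moves $C_0$ off itself.
\end{proof}

\subsection{} Until the end of section 2, fix a class $\co$ and $w\in\co$. Let $Z(w)$ be the centralizer of $w$ in $W$. For $C=gC_0$, put $y(C)=g^{-1}wg$ and $\bl(C)=\bl(y(C))$. The fibers of $C\mapsto y(C)$ are the $Z(w)$-orbits. We call $C$ \emph{minimal} if $y(C)$ is minimal.

The $s$-neighbor $C'=gsC_0$ of $C$ has $y(C')=sy(C)s$. So galleries give chains, and a chain starting at $y(C)$ lifts to a gallery starting at $C$. Let $H$ be the wall between $C$ and $C'$. Then $y(C')=y(C)$ if and only if $wH=H$. Also, $\ell(sy(C))<\ell(y(C))$ if and only if $H$ separates $C$ from $wC$.

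An \emph{orbit} will mean a $\langle w\rangle$-orbit of walls. For an orbit $o$, let $L_o(C)$ be the number of walls in $o$ that separate $C$ from $wC$. Put $\e_o=\e_s$, where the reflections in the walls of $o$ are conjugate to $s$ in $\tW$. Then
$$\bl(C)=\sum_oL_o(C)\,\e_o .$$
For a regular point $x\in C$ we also write $L_o(x)=L_o(C)$.

\subsection{}\label{homotopy} Let $\cx$ be a set of chambers. Let $U(\cx)$ be the set of $x\in U$ such that every chamber with $x$ in its closure belongs to $\cx$. This set is open. A gallery in $\cx$ is traced by a path in $U(\cx)$, and a generic polygonal path in $U(\cx)$ traces a gallery in $\cx$.

Two galleries in $\cx$ with the same ends are \emph{homotopic in $\cx$} if they differ by inserting and deleting backtracks $C,C',C$ and circuits around finite rank two residues contained in $\cx$. Paths that are homotopic in $U(\cx)$ with fixed ends trace galleries that are homotopic in $\cx$. Indeed, a homotopy in general position misses the faces of codimension at least $3$ and meets those of codimension $2$ in finitely many points.

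We call $\cx$ a \emph{lower set} if it contains $C'$ whenever it contains some $C$ with $L_o(C')\le L_o(C)$ for all $o$. An example is $\cx_\bn=\{C;\ \bl(C)\le\bn\}$.

\section{A flow on the Tits cone}

\subsection{} For $t\ge0$, let $\phi_t=\exp(tw)=\sum_{i\ge0}t^iw^i/i!$, a linear automorphism of $V^*$. It maps $U$ into $U$, because $\phi_tx\in x+\overline U\subseteq U$ for $x\in U$.

\begin{lem}\label{monotone}
Let $\cx$ be a lower set.

(1) We have $\phi_tU(\cx)\subseteq U(\cx)$ for all $t\ge0$.

(2) Let $E\subseteq U$ be compact. If the trajectory of each point of $E$ meets $U(\cx)$, then $\phi_tE\subseteq U(\cx)$ for large $t$.
\end{lem}

\begin{proof}
We first show that

(a) $L_o(\phi_tx)\le L_o(x)$ if $x$ and $\phi_tx$ are regular.

Let $d(x,x')$ be the number of walls of $o$ separating $x$ from $x'$. If $x'$ is a regular point of the segment $[x,wx]$, then
$$d(x',wx')\le d(x',wx)+d(wx,wx')=d(x',wx)+d(x,x')=d(x,wx).$$
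For large $N$, the map $\psi=1+tw/N$ is invertible and $\psi^Nx$ lies in the chamber of $\phi_tx$. After a small move of $x$, all the points $\psi^ix$ with $i\le N$ are regular. Since $\psi^{i+1}x$ is a positive multiple of a point of $[\psi^ix,w\psi^ix]$, claim (a) follows.

Now let $x\in U(\cx)$ and $\phi_tx\in\overline C$. The open set $\phi_t^{-1}C$ has $x$ in its closure, so it contains a regular point of $U(\cx)$. By (a), $C\in\cx$. This proves (1). By (1), the open sets $U\cap\phi_t^{-1}U(\cx)$ increase with $t$, which gives (2).
\end{proof}

\subsection{}\label{orbits} Let $o$ be an orbit and $\a$ a root with $H_\a\in o$. For $x\in U$, consider the sequence
$$u_x(j)=\a(w^jx),\qquad j\in\ZZ.$$
For regular $x$, the wall $w^{-j}H_\a$ separates $x$ from $wx$ exactly when $u_x(j)u_x(j+1)<0$. So $L_o(x)$ counts the sign changes of $u_x$, with $j$ running over $\ZZ$ if $o$ is infinite and over $\ZZ/|o|\ZZ$ if $o$ is finite.

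Suppose that $o$ is infinite. By Lemma \ref{discrete}, $|u_x(j)|\to\infty$ as $|j|\to\infty$. A segment in $U$ meets only finitely many walls. Hence $u_x(j)$ has constant sign for $j\gg0$ and for $j\ll0$, and these two signs do not depend on $x$. Put $m_o=1$ if they differ, and $m_o=0$ otherwise.

Suppose that $o$ is finite. Then $w$ has finite order on the span of the $w^j\a$, and in this span we can write
$$\a=\sum_{\theta\in[0,\pi]}\a_\theta,\qquad (w+w^{-1})\a_\theta=2\cos\theta\cdot\a_\theta .$$
The component $\bar\a=\a_0$ is the average of the $w^j\a$. We call $o$ \emph{neutral} if $\bar\a=0$. Let $\theta_o$ be the least $\theta>0$ with $\a_\theta\ne0$, and let $\theta_o=0$ if $w\a=\a$. Put
$$\nu_o=|o|\,\theta_o/\pi,\qquad m_o=\begin{cases}\nu_o,&\text{if $o$ is neutral;}\\0,&\text{otherwise.}\end{cases}$$
If $w\a\ne\pm\a$, we define a subspace of codimension $2$ in $V^*$ by
$$Y_o=\begin{cases}\ker\a_{\theta_o}\cap\ker w\a_{\theta_o},&\text{if }\theta_o<\pi;\\ \ker\bar\a\cap\ker\a_\pi,&\text{if }\theta_o=\pi.\end{cases}$$
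Let $Y$ be the union of the $Y_o$. As there are only countably many orbits, a generic polygonal path avoids $Y$.

\subsection{} For a sequence $u:\ZZ\to\RR$ of at most exponential growth, put $u^t(j)=\sum_{i\ge0}\frac{t^i}{i!}u(j+i)$. Then $u_{\phi_tx}=(u_x)^t$.

\begin{lem}\label{poisson}
The following hold for all large $t$.

(1) If $u(j)\to+\infty$ as $|j|\to\infty$, then $u^t(j)>0$ for all $j$.

(2) If $u(j)\to\pm\infty$ as $j\to\pm\infty$, then $u^t(j)\ge0$ implies $u^t(j+1)>0$.
\end{lem}

\begin{proof}
(1) Choose $N_0$ with $u>0$ outside $[-N_0,N_0]$. Put $B=\sum_{|i|\le N_0}|u(i)|$, and choose $N>N_0$ with $u(\pm N)>2B$. Let $p(i)=t^i/i!$ for $i\ge0$ and $p(i)=0$ for $i<0$, so that $u^t(j)=\sum_ip(i-j)u(i)$. The assertion is clear for $j>N_0$.

Let $j\le N_0$, and let $r\ge 0$ maximize $p$ on $[-N_0-j,N_0-j]$. The negative terms of $u^t(j)$ add up to at least $-Bp(r)$. Since $p(i+1)/p(i)=t/(i+1)$, for $t>2N$ we have
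\begin{align*}
p(N-j)&\ge\Bigl(\frac t{t+2N}\Bigr)^{2N}p(r)&&\text{if }r\le t,\\
p(-N-j)&\ge\Bigl(\frac{t-2N}t\Bigr)^{2N}p(r)&&\text{if }r>t.
\end{align*}
For large $t$, both factors exceed $1/2$. Then one of the terms $p(\pm N-j)u(\pm N)$ exceeds $Bp(r)$, and so $u^t(j)>0$.

(2) After shifting the index, we may assume $u(j)>0$ for $j\ge0$. Then $u^t(j)>0$ for $j\ge0$. By (1), applied to $v(j)=ju(j)$, for large $t$ we have
$$0<v^t(j)=j\,u^t(j)+t\,u^t(j+1)\quad\text{for all }j.$$
This gives the assertion for $j<0$.
\end{proof}

\begin{prop}\label{limit}
Let $x\in U\setminus Y$. For large $t$, every chamber $C$ with $\phi_tx\in\overline C$ satisfies, for every orbit $o$,
$$L_o(C)=\begin{cases}m_o,&\text{if $o$ is infinite;}\\ 0,&\text{if $o$ is finite and }\bar\a(x)\ne0;\\ \nu_o,&\text{if $o$ is finite and }\bar\a(x)=0.\end{cases}$$
\end{prop}

\begin{proof}
Write $u=u_x$. For $x'\in C$, the sign of $u_{x'}(j)$ is that of $u^t(j)$ whenever the latter is nonzero. If no wall of $o$ meets $[x,wx]$, then all terms of $u$ are nonzero and of the same sign. The same then holds for $u^t$, and the formula is true for every $t$. Only finitely many orbits remain, so we may treat them one at a time.

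If $o$ is infinite, apply Lemma \ref{poisson} to $\pm u$. In case (2) of that lemma, the negative terms of $\pm u^t$ precede the positive ones, with at most one zero in between. So $u_{x'}$ has exactly one sign change.

Let $o$ be finite and $\theta=\theta_o$. If $w\a=\pm\a$, then $L_o$ is identically $0$ or $1$ respectively, as claimed. Otherwise, uniformly in $j$,
$$u^t(j)=e^t\bar\a(x)+e^{t\cos\theta}\bigl(\kappa\cos(j\theta+\xi_t)+o(1)\bigr)\qquad(t\to\infty),$$
with $\kappa\ge0$ independent of $t$. If $\bar\a(x)\ne0$, the first term dominates and $L_o(C)=0$.

Assume that $\bar\a(x)=0$. If $\theta=\pi$, then $u^t(j)=(-1)^je^{-t}\a_\pi(x)$, which is nonzero because $x\notin Y_o$. So $L_o(C)=|o|=\nu_o$.

If $\theta<\pi$, then $\kappa>0$ because $x\notin Y_o$. Choose $\eta>0$ so small that $|\cos\xi|\le\eta$ forces $\cos(\xi-\theta)$ and $\cos(\xi+\theta)$ to have opposite signs and absolute values greater than $\eta$. For large $t$, the sign of $u_{x'}(j)$ is that of $\cos(j\theta+\xi_t)$ whenever this cosine exceeds $\eta$ in absolute value. Every other term lies between two terms of opposite signs, so its sign does not affect the count. The zeros of $z\mapsto\cos(z\theta+\xi_t)$ are $\pi/\theta>1$ apart. Hence the sign changes of $u_{x'}$ have density $\theta/\pi$, and $L_o(C)=\nu_o$.
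\end{proof}

\begin{cor}\label{minimal}
We have $L_o(C)\ge m_o$ for all $C$ and $o$. A chamber is minimal if and only if equality holds for all $o$. Theorem \ref{reduction} holds, with $\bl(\co)=\sum_om_o\e_o$.
\end{cor}

\begin{proof}
Choose $x\in C\setminus Y$ with $\bar\a(x)\ne0$ for all finite orbits that are not neutral. By Lemma \ref{monotone}, the trajectory of $x$ stays in $U(\cx)$, where $\cx$ is the smallest lower set containing $C$. By Proposition \ref{limit}, $C$ is therefore joined in $\cx$ to a chamber on which $L_o=m_o$ for all $o$. All the assertions follow.
\end{proof}

\subsection{} Let $\cx^\circ$ be the set of chambers with $L_o=m_o$ for all neutral $o$. By Corollary \ref{minimal}, it is a lower set containing the minimal chambers. It is stable under $Z(w)$.

\begin{prop}\label{straighten}
Every gallery in $\cx_\bn$ between minimal chambers is homotopic in $\cx_\bn$ to a gallery in $\cx_\bn\cap\cx^\circ$.
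\end{prop}

\begin{proof}
Trace the gallery by a path $\gamma$ in $U(\cx_\bn)\setminus Y$ from $x$ to $x'$. By Proposition \ref{limit} and Lemma \ref{monotone}(2), $\phi_t\gamma$ lies in $U(\cx^\circ)$ for some $t$. Let $\gamma'$ follow the trajectory from $x$ to $\phi_tx$, then $\phi_t\gamma$, and then the trajectory from $\phi_tx'$ back to $x'$. By Lemma \ref{monotone}(1), $\gamma'$ lies in $U(\cx_\bn\cap\cx^\circ)$, and the flow is a homotopy from $\gamma$ to $\gamma'$ in $U(\cx_\bn)$. Now apply \S\ref{homotopy}.
\end{proof}

\section{Generic Hecke algebras}

\subsection{} Let $\L=\ZZ[a_i,b_i;\ i\in I]$. We write $a_s,b_s$ for the variables attached to the image of $s$, and $b^k=\prod_ib_i^{k_i}$ for $k\in\NN^I$. The generic Hecke algebra $\bH$ is the $\L$-algebra with basis $\{T_g\}_{g\in W}$, in which $T_gT_{g'}=T_{gg'}$ when the lengths add, and $T_s^2=a_sT_s+b_s$. We put
$$T_s^*=T_s-a_s,\qquad\text{so that}\qquad T_sT_s^*=T_s^*T_s=b_s.$$

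The $\d$-cocenter $\overline\bH_\d$ is the quotient of $\bH$ by the span of the elements $hh'-h'\d(h)$. Let $\bB=\bH T_\d$ be the $\bH$-bimodule with $T_\d h=\d(h)T_\d$. It has the basis $T_{g\d}=T_gT_\d$, indexed by $W\d$. The map $h\mapsto hT_\d$ identifies $\overline\bH_\d$ with $\bB/[\bH,\bB]$, and $[\bH,\bB]$ is spanned by the $[T_s,T_v]$ with $s\in S$ and $v\in W\d$. Let $\bB_n$ be the span of the $T_y$ with $\ell(y)\le n$.

\subsection{} For $y\in W\d$ and $s\in S$, put
$$\rho(y,s)=\begin{cases}T_y-T_{sys},&\text{if }\ell(sys)=\ell(y);\\ T_y-a_sT_{sy}-b_sT_{sys},&\text{if }\ell(sys)<\ell(y);\\ -\rho(sys,s),&\text{if }\ell(sys)>\ell(y).\end{cases}$$
In all cases $\rho(sys,s)=-\rho(y,s)$. Let $K_n\subseteq\bB_n$ be the span of the $\rho(y,s)$ with $\ell(y),\ell(sys)\le n$. For a chain $c$, or a gallery giving this chain, put $\rho(c)=\sum_i\rho(y_{i-1},s_i)$.

A \emph{signed word of length $r$} is a product, in any order, of $T_\d$ and $r$ factors of the form $T_s$ or $T_s^*$. Its \emph{underlying element} is the corresponding product in $W\d$.

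\begin{lem}\label{commutator}
(1) We have $[\bH,\bB]=\bigcup_nK_n$ and $[T_s,\bB_{n-2}]\subseteq K_{n-1}$.

(2) If $h$ is a signed word of length $n-1$ with underlying element $v$, then $[T_s,h]\equiv\rho(sv,s)\mod K_{n-1}$.
\end{lem}

\begin{proof}
Let $z$ be the shortest element of a double coset of $\{1,s\}$ in $W\d$. If $sz=zs$, then $[T_s,T_v]$ and $\rho(v,s)$ vanish for both elements $v$ of the double coset. Otherwise $\ell(szs)=\ell(z)+2$, and
\begin{align*}
[T_s,T_z]&=\rho(sz,s),&[T_s,T_{sz}]&=\rho(z,s)+a_s\rho(sz,s),\\
[T_s,T_{zs}]&=\rho(szs,s),&[T_s,T_{szs}]&=b_s\rho(zs,s).
\end{align*}
These formulas give (1). They also show that $[T_s,T_v]\equiv\rho(sv,s)$ modulo $K_{\ell(v)}$ for every $v$.

In (2), if $\ell(v)=n-1$, then $h\in T_v+\bB_{n-2}$ and we are done. Otherwise $h\in\bB_{n-2}$ and $\ell(v)\le n-3$, so both sides lie in $K_{n-1}$.
\end{proof}

\subsection{} For the rest of this section we again fix $w\in\co$.

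\begin{lem}\label{ranktwo}
Let $n=|\bn|$. If the galleries $c$ and $c'$ are homotopic in $\cx_\bn$, then $\rho(c)\equiv\rho(c')\mod K_{n-1}$.
\end{lem}

\begin{proof}
Backtracks contribute $0$. So it suffices to show that $\rho(c)\in K_{n-1}$ when $c$ is the circuit around a residue $R\subseteq\cx_\bn$ of type $\{s,s'\}$, with $m=m_{s,s'}<\infty$.

Suppose that $w$ stabilizes a wall of $R$. The reflection in this wall belongs to $Z(w)$ and reverses the circuit. The two steps across the wall contribute $0$ and the others cancel in pairs, so $\rho(c)=0$. If $\ell(y(C))$ is constant on $R$, the sum $\rho(c)$ telescopes to $0$. If $\ell(y(C))<n$ on all of $R$, then $\rho(c)\in K_{n-1}$ by definition. We now exclude these three cases.

Let $C,C'\in R$ be adjacent across a wall $H$. As $wH\ne H$, the chambers $wC$ and $wC'$ lie on the same side of $H$. Draw an arrow $C\to C'$ if this is the side of $C'$. An arrow of type $s$ leaves $C$ exactly when $\ell(sy(C))<\ell(y(C))$, so the length does not increase along arrows.

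Start at a chamber where the length is $n$ and walk against the arrows. The length remains $n$, so the walk cannot go around all of $R$. It stops at a chamber $C$ with two outgoing arrows. Then $y(C)=w_Rz$ with $\ell(z)=n-m$, where $w_R$ is the longest element of $W_{\{s,s'\}}$.

Let $s_1\cdots s_m$ be either reduced expression of $w_R$. Let $c_1$ be the gallery of this type from $C$ to the opposite chamber of $R$, and put
$$h_i=T_{s_{i+1}}\cdots T_{s_m}T_zT_{s_1}\cdots T_{s_{i-1}}.$$
By Lemma \ref{commutator}(2),
$$\rho(c_1)\equiv\sum_{i=1}^m[T_{s_i},h_i]=[T_{w_R},T_z]\mod K_{n-1}.$$
The right side is the same for the two halves of the circuit. Hence $\rho(c)\in K_{n-1}$.
\end{proof}

\subsection{}\label{signs} Choose $x_0\in U$ with $\bar\a(x_0)\ne0$ for all finite orbits that are not neutral. By \S\ref{orbits}, as $N\to\infty$ the sums $\sum_{j=0}^N\a(w^jx_0)$ stay bounded if the orbit of $H_\a$ is neutral, and tend to $+\infty$ or $-\infty$ otherwise. Let $\cn$ be the set of roots for which they tend to $-\infty$. The following properties are immediate.

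\begin{itemize}
\item[(N1)] $w\cn=\cn$.
\item[(N2)] If the orbit of $H_\a$ is neutral, neither of $\pm\a$ lies in $\cn$. Otherwise exactly one of them does.
\item[(N3)] A root that is a positive combination of two roots in $\cn$ lies in $\cn$. The same holds for the complement of $\cn$.
\end{itemize}

Let $C,C'$ be $s$-adjacent, and let $\a$ be the root that is negative on $C$ and positive on $C'$. Put $\tau(C,C')=T_s^*$ if $\a\in\cn$, and $\tau(C,C')=T_s$ otherwise. For any chambers $C,D$, let $\tau(C,D)$ be the product of these elements along a shortest gallery from $C$ to $D$. The next lemma is essentially due to Dyer (see \cite{Go}).

\begin{lem}
The element $\tau(C,D)$ does not depend on the shortest gallery.
\end{lem}

\begin{proof}
By Matsumoto's theorem, we may assume that $C$ and $D$ are opposite in a finite rank two residue. The two galleries, of types $(s_1,\dots,s_m)$ and $(s'_1,\dots,s'_m)$, cross the same walls in opposite orders. By (N3), after exchanging the galleries if necessary, the roots in $\cn$ are the first $j$ roots met by the first gallery, for some $j$. We must show that
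$$T^*_{s_1}\cdots T^*_{s_j}T_{s_{j+1}}\cdots T_{s_m}=T_{s'_1}\cdots T_{s'_{m-j}}T^*_{s'_{m-j+1}}\cdots T^*_{s'_m}.$$
Multiply by $T_{s_j}\cdots T_{s_1}$ on the left and by $T_{s'_m}\cdots T_{s'_{m-j+1}}$ on the right. These are not zero divisors. Each side becomes an alternating product of $m$ generators, multiplied by the parameters $b$ of the same $j$ walls. The two sides then agree by the braid relation.
\end{proof}

Put $\Theta(C)=\tau(C,wC)T_\d$. This is a signed word of length $\ell(y(C))$ with underlying element $y(C)$.

\begin{lem}\label{theta}
(1) If $C$ is minimal, then $\Theta(C)=T_{y(C)}$.

(2) Let $C,C'\in\cx^\circ$ be $s$-adjacent and $y=y(C)$. Assume that $sys\ne y$ and $\ell(sy)<\ell(y)$. Then
$$\Theta(C)-b^{(\bl(C)-\bl(C'))/2}\,\Theta(C')=[T_s,h],$$
where $h$ is a signed word of length $\ell(y)-1$ with underlying element $sy$.
\end{lem}

\begin{proof}
(1) Let $\a$ be negative on $C$ and positive on $wC$, and let $o$ be the orbit of $H_\a$. Then $m_o=L_o(C)>0$, so $o$ is neutral or infinite. If $o$ is neutral, $\a\notin\cn$ by (N2). If $o$ is infinite and $x\in C$, the only sign change of $u_x$ is $u_x(0)<0<u_x(1)$. Hence $\a(w^jx_0)\to+\infty$ as $j\to+\infty$, and again $\a\notin\cn$.

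(2) Put $h=\tau(C',wC)T_\d$, so that $\Theta(C)=\tau(C,C')h$. By (N1), we have $T_\d\tau(C,C')=\tau(wC,wC')T_\d$. Therefore
$$\Theta(C)-[T_s,h]=h\,\tau(C,C')=\tau(C',wC)\,\tau(wC,wC')\,T_\d.$$
If $\ell(sys)=\ell(y)$, some shortest gallery from $C'$ to $wC'$ passes through $wC$, and the right side is $\Theta(C')$.

Otherwise $\ell(sys)=\ell(y)-2$, and $\tau(C',wC)=\tau(C',wC')\tau(wC',wC)$. Let $o$ be the orbit of the wall between $C$ and $C'$. Then $L_o(C')=L_o(C)-2$. Since $C,C'\in\cx^\circ$, the orbit $o$ is not neutral. By (N2), $\tau(wC',wC)\tau(wC,wC')=b_s$. So the right side is $b_s\Theta(C')$.
\end{proof}

\section{Cocenters of generic Hecke algebras}

\subsection{} One congruence yields both the relations in the cocenter and the fact that there are no others.

\begin{prop}\label{key}
Let $c$ be a chain from $y\in\co_{\min}$ to $y'\in\co_{\min}$, bounded by $\bn=\bl(\co)+2k$. Put $n=|\bn|$. Then
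$$\rho(c)\equiv b^k(T_y-T_{y'})\mod K_{n-1}.$$
\end{prop}

\begin{proof}
Fix $w\in\co$ and lift $c$ to a gallery in $\cx_\bn$. By Proposition \ref{straighten} and Lemma \ref{ranktwo}, we may assume that this gallery lies in $\cx_\bn\cap\cx^\circ$.

Delete from the chain the steps with $y_i=y_{i-1}$. This does not change $\rho(c)$. The chambers in a lift of the new chain are $Z(w)$-translates of the old ones, so they still lie in $\cx_\bn\cap\cx^\circ$. We may therefore assume that $y_i\ne y_{i-1}$ for all $i$.

Put $\Theta_\bn(C)=b^{(\bn-\bl(C))/2}\Theta(C)$. We show that

(a) $\Theta_\bn(C)-\Theta_\bn(C')\equiv\rho(y(C),s)\mod K_{n-1}$ for each step $C,C'$ of the gallery, where $s$ is the type of the step.

Both sides change sign when $C$ and $C'$ are exchanged. The wall between them is not stabilized by $w$, so $wC$ and $wC'$ lie on the same side of it. We may assume that this is the side of $C'$, which means that $\ell(sy(C))<\ell(y(C))$. By Lemma \ref{theta}(2), the left side of (a) is $b^{(\bn-\bl(C))/2}[T_s,h]$. If $\ell(y(C))=n$, then $\bl(C)=\bn$ and (a) is Lemma \ref{commutator}(2). If $\ell(y(C))<n$, both sides lie in $K_{n-1}$. This proves (a).

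Now sum (a) along the gallery and apply Lemma \ref{theta}(1) at its two ends.
\end{proof}

\subsection{} For $\co\in cl(W)_\d$, let $M_\co$ be the $\L$-module with generators $e_y$, $y\in\co_{\min}$, and relations
$$b^k(e_y-e_{y'})=0\qquad\text{for }k\in\NN^I\text{ and }y\approx_ky'.$$

\begin{thm}\label{main}
For every Coxeter system $(W,S)$ with $S$ finite and every $\d$, the assignment $e_y\mapsto T_y$ defines an isomorphism of $\L$-modules
$$M=\bigoplus_{\co\in cl(W)_\d}M_\co\ \xrightarrow{\ \sim\ }\ \overline\bH_\d .$$
\end{thm}

\begin{proof}
The map is well defined by Proposition \ref{key} and Lemma \ref{commutator}(1).

Let $y\in W\d$ be an element of length $n$ that is not minimal. A \emph{reduction} of $y$ is a chain $c$ from $y$ to a minimal element, bounded by $\bl(y)$. It exists by Theorem \ref{reduction}. The terms of length $n$ in $\rho(c)$ telescope to $T_y$, so
$$T_y-\rho(c)\in\bB_{n-1}.$$
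By induction on $n$, it follows that $M\to\overline\bH_\d$ is surjective. For injectivity, we prove by induction on $n$ that

(a) there are compatible $\L$-linear maps $F:\bB_n\to M$ with $F(K_n)=0$ and $F(T_y)=e_y$ for all minimal $y$ of length at most $n$.

We start from $\bB_{-1}=0$. Suppose that $F$ is given on $\bB_{n-1}$, and let $\ell(y)=n$. If $y$ is minimal, put $F(T_y)=e_y$. Otherwise choose a reduction $c$ of $y$ and put $F(T_y)=F(T_y-\rho(c))$.

This does not depend on $c$. Indeed, let $c_1,c_2$ be reductions ending at $y_1,y_2\in\co_{\min}$, and write $\bl(y)=\bl(\co)+2k$. Running backwards along $c_1$ and then along $c_2$ shows that $y_1\approx_ky_2$. By Proposition \ref{key},
$$\rho(c_2)-\rho(c_1)\in b^k(T_{y_1}-T_{y_2})+K_{n-1}.$$
All these elements lie in $\bB_{n-1}$, and $F$ sends them to $b^k(e_{y_1}-e_{y_2})=0$. Thus the extended map $F$ kills $\rho(c)$ for every reduction $c$ of $y$.

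It remains to show that $F(\rho(y,s))=0$ when $\ell(sys)\le\ell(y)=n$. If $y$ is minimal, this holds because $y\approx_0sys$. Otherwise, let $c'$ be a chain from $sys$ to a minimal element, bounded by $\bl(sys)$. Prefixing the step from $y$ to $sys$ gives a reduction $c$ of $y$, and $\rho(y,s)=\rho(c)-\rho(c')$. We have $F(\rho(c))=0$. We also have $F(\rho(c'))=0$, since either $\ell(sys)=n$ and $c'$ is a reduction of $sys$, or $\rho(c')\in K_{n-1}$. This proves (a).

By Lemma \ref{commutator}(1), $F$ induces a map $\overline\bH_\d\to M$. It is a left inverse of $M\to\overline\bH_\d$.
\end{proof}

\section{The relations $\approx_k$}

\subsection{} Fix $w\in\co$. To a finite orbit $o$ that is not neutral, attach the hyperplane $P_o=\ker\bar\a$. Let $\cp$ be the set of those $P_o$ that meet $U$. If $x\in P_o\cap U$, then some wall of $o$ meets $[x,wx]$. So a compact subset of $U$ meets $P_o$ for only finitely many $o$. The components of the complement of $\bigcup_{P\in\cp}P$ in $U$ are called \emph{regions}. They are permuted by $Z(w)$.

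For $P\in\cp$, put
$$k(P)=\sum_{P_o=P}\frac{|o|\,\theta_o}{2\pi}\,\e_o .$$
This lies in $\NN^I$, because $\bar\a\ne0$ forces $w^{|o|}\a=\a$.

\begin{thm}\label{regions}
(1) Each minimal chamber lies in a region, and each region contains a minimal chamber.

(2) Two minimal chambers are joined by a gallery in $\cx_{\bl(\co)+2k}$ if and only if $k(P)\le k$ for every $P\in\cp$ that separates them.

(3) The module $M_\co$ is generated by elements $e_D$, one for each region $D$, with the defining relations
\begin{align*}
e_{zD}&=e_D&&\text{for }z\in Z(w),\\
b^{k(P)}(e_D-e_{D'})&=0&&\text{if $P$ is the only member of $\cp$ separating $D$ and $D'$.}
\end{align*}
Here $e_D=e_{y(C)}$ for any minimal chamber $C\subseteq D$.
\end{thm}

\begin{proof}
We have $\bar\a(\phi_tx)=e^t\bar\a(x)$, so the flow preserves each region. Proposition \ref{limit} gives the following.

(a) Let $x\in U\setminus Y$. For large $t$, every chamber $C$ with $\phi_tx\in\overline C$ has $\bl(C)=\bl(\co)+2\sum_{P\ni x}k(P)$.

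(1) Let $x$ lie in a minimal chamber, and let $o$ be finite and not neutral. Then $u_x$ has no sign change, so $\bar\a(x)\ne0$. This gives the first assertion. The second follows from (a).

(2) Put $\cx=\cx_{\bl(\co)+2k}$. If the two chambers are joined in $\cx$ and separated by $P$, then $P\cap U(\cx)$ is a nonempty open subset of $P$. It therefore contains a point outside $Y$. By (a) and Lemma \ref{monotone}(1), $k(P)\le k$.

Conversely, assume the condition on the separating hyperplanes. Join the chambers by a generic segment $\gamma$. It avoids $Y$, and it meets only the separating members of $\cp$, one at a time. By (a) and Lemma \ref{monotone}(2), $\phi_t\gamma\subseteq U(\cx)$ for large $t$. The trajectories of the two endpoints also lie in $U(\cx)$. Hence the chambers are joined in $\cx$.

(3) By (1) and (2), the elements $e_D$ are well defined, generate $M_\co$ and satisfy the stated relations. Conversely, send $e_y$ to $e_D$, where $D$ contains a chamber $C$ with $y(C)=y$. This determines $D$ up to $Z(w)$. If $y\approx_ky'$, lift a chain between them to a gallery in $\cx_{\bl(\co)+2k}$. By (2), a generic segment between its two ends crosses only hyperplanes with $k(P)\le k$. So $b^k(e_y-e_{y'})=0$ follows from the stated relations.
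\end{proof}

\begin{example}\label{symmetric}
Let $W=S_n$ and $\d=1$, with parameters $a,b$. The root $x_i-x_j$ has a neutral orbit exactly when $i$ and $j$ lie in the same cycle of $w$. Otherwise $\bar\a$ is the difference between the averages of the coordinates over the two cycles. So the regions correspond to the total orderings of the cycles, and their $Z(w)$-orbits correspond to the compositions $\mu$ that rearrange the cycle type. The generator attached to $\mu$ is $T_\mu=T_{c_\mu}$, where $c_\mu$ is a Coxeter element of the Young subgroup $S_\mu$.

Let $P$ come from two cycles of lengths $p\le r$, with $r\ge2$. It involves $pr$ walls, each with $\theta_o=2\pi/r$, so $k(P)=p$. Hence the cocenter is generated by the $T_\mu$, for all compositions $\mu$ of $n$, with the defining relations
$$b^{\min(p,r)}\bigl(T_{(\dots,p,r,\dots)}-T_{(\dots,r,p,\dots)}\bigr)=0.$$
For $S_5$, it is isomorphic to $\L^7\oplus(\L/b)^8\oplus\L/b^2$.
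\end{example}

\begin{example}
Let $W=\langle s,s'\rangle$ be dihedral of order $2m$ with $m$ odd, and let $w=s$. Then $\cp$ has a single member $P$. It involves $m-1$ walls, each with $\theta_o=\pi$. So the annihilator of $T_s-T_{s'}$ in the cocenter is generated by $b^{(m-1)/2}$.
\end{example}

\section{Specializations}

\subsection{} Let $A$ be a commutative $\L$-algebra and $H_A=\bH\otimes_\L A$. The $\d$-cocenter of $H_A$ is $\overline H_{A,\d}=\overline\bH_\d\otimes_\L A$. So the presentation in Theorem \ref{main} holds over $A$.

For $I_0\subseteq I$ and $y,y'\in W_{\d,\min}$, write $y\sim_{I_0}y'$ if $y\approx_ky'$ for some $k$ that vanishes on $I_0$. Equivalently, $y$ and $y'$ are joined by a chain along which the components of $\bl$ indexed by $I_0$ are constant.

\begin{cor}\label{basis}
Suppose that $b_i=0$ in $A$ for $i\in I_0$, and that $b_i$ is a unit for $i\notin I_0$. Then $\overline H_{A,\d}$ is a free $A$-module. A basis is given by the $T_y$, with $y$ running over representatives of $W_{\d,\min}/\!\sim_{I_0}$. In particular, whatever the values of the $a_i$:

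(1) If all $b_i$ are units, the basis is indexed by $cl(W)_\d$.

(2) If all $b_i$ vanish, the basis is indexed by $W_{\d,\min}/\!\approx_0$.
\end{cor}

\begin{proof}
The element $b^k$ is a unit if $k$ vanishes on $I_0$, and is zero otherwise.
\end{proof}

\begin{rmk}
The hypothesis holds, for a suitable $I_0$, whenever $A$ is a field. Part (1) proves the conjecture in \cite[\S 1.2]{Ch} and contains \cite[Theorem A]{HS}. Part (2) contains \cite[Theorem 5.5]{He} and \cite[Theorem 0.1]{HN3}. Given Marquis' theorem, the Bruhat order argument of \cite{He,HN3} offers another route to $0$-Hecke algebras of general $W$, but it is specific to $b=0$.
\end{rmk}

\subsection{} Sending $e_y$ to $1$ for all $y\in\co_{\min}$ defines a map $M_\co\to\L$. Let $f_{y,\co}\in\L$ be the image of $T_y$ under $\overline\bH_\d\to M_\co\to\L$. These are the class polynomials. They satisfy the Geck--Pfeiffer recursion, whose result is therefore independent of all choices for every $W$.

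The kernel of $\overline\bH_\d\to\bigoplus_\co\L$ is spanned by the differences $T_y-T_{y'}$ with $y,y'$ in a common $\co_{\min}$, and it is the torsion submodule. By Corollary \ref{basis}(2), $\overline\bH_\d$ is free if and only if each $\co_{\min}$ is a single cyclic shift class. For equal parameters we obtain a decomposition into cyclic modules.

\begin{cor}
Let $I$ have one element, and let $n_k(\co)$ be the number of $\approx_k$-classes in $\co_{\min}$. Then the $\d$-cocenter of the Hecke algebra over $\ZZ[q]$, with $a=q-1$ and $b=q$, is isomorphic to
$$\bigoplus_{\co\in cl(W)_\d}\Bigl(\ZZ[q]\oplus\bigoplus_{k\ge1}\bigl(\ZZ[q]/q^k\bigr)^{n_{k-1}(\co)-n_k(\co)}\Bigr).$$
\end{cor}

\begin{proof}
On the finite vertex set $\co_{\min}/\!\approx_0$, choose forests $\mathcal T_0\subseteq\mathcal T_1\subseteq\cdots$ such that the components of $\mathcal T_k$ are the $\approx_k$-classes. Their union is a tree. One vertex, together with the differences along the edges of this tree, forms a basis of the free module on the vertices. The relations of $M_\co$ are generated by $q^k$ times the differences along the edges of $\mathcal T_k\setminus\mathcal T_{k-1}$, for $k\ge1$. There are $n_{k-1}(\co)-n_k(\co)$ such edges.
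\end{proof}

\subsection{} Finally, let $W$ be finite, with longest element $w_0$. Let $\sigma$ be conjugation by $w_0$, and put $\d'=\sigma\d^{-1}$. Let $\lambda:H_A\to A$ be the coefficient of $T_{w_0}$, extended to $H_AT_{\d'}$ by $\lambda(hT_{\d'})=\lambda(h)$. The $\d$-center is
$$Z(H_A)_\d=\{z\in H_A;\ hz=z\d(h)\text{ for all }h\in H_A\}.$$

\begin{cor}
For every $A$, the map $z\mapsto(y\mapsto\lambda(zT_y))$ identifies $Z(H_A)_\d$ with the module of functions $f:W_{\d',\min}\to A$ such that $b^k(f(y)-f(y'))=0$ whenever $y\approx_ky'$.
\end{cor}

\begin{proof}
For $g,g'\in W$ with $\ell(g)+\ell(g')\le\ell(w_0)$, the value $\lambda(T_gT_{g'})$ is $1$ if $gg'=w_0$ and $0$ otherwise. By triangularity, $(h,h')\mapsto\lambda(hh')$ is a perfect pairing on $H_A$. We also have $\lambda(hh')=\lambda(h'\sigma(h))$, as one checks for $h=T_s$ and $h'=T_g$. Hence $z\in Z(H_A)_\d$ if and only if
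$$\lambda(z\,\d(h)h')=\lambda(z\,h'\sigma(h))\quad\text{for all }h,h'\in H_A.$$
This says that $\lambda(z\,\cdot)$ factors through $\overline H_{A,\d'}$. Now apply Theorem \ref{main} to $\d'$.
\end{proof}

\begin{rmk}
In the situation of Corollary \ref{basis}, the center is therefore free, with a basis indexed by $W_{\d',\min}/\!\sim_{I_0}$. The two extreme cases recover the dimensions found in \cite{GR} and in \cite[Theorem 4.4]{He}.
\end{rmk}

\end{document}
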